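\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\XX}{\mathfrak{X}^1_\mu(M)}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}

\title[The generic dichotomy for conservative flows]
{A short proof of the generic dichotomy for conservative flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bessa and Rocha showed that, for a $C^1$-generic divergence-free vector field, almost every orbit has only zero Lyapunov exponents or carries a dominated splitting for the linear Poincar\'e flow. We give a short proof, in every dimension and with singularities allowed. Two shears are enough to mix the Oseledets directions, and each shear is produced by an explicit oscillating vector field. A comparison of the times $t$ and $2t$ then replaces the usual tower construction. Besides elementary analysis, we use only the theorems of Oseledets and Baire and Poincar\'e recurrence.
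\end{abstract}

\maketitle

\emph{Keywords:} divergence-free vector fields; Lyapunov exponents; dominated splitting; shears.

\section{Introduction and statement of the result}

Consider a closed connected Riemannian manifold $M$ of dimension $d\geq3$, with a smooth volume form $\omega$ whose measure $\mu$ has total mass one. The divergence-free vector fields of class $C^1$ on $M$ form a Banach space $\XX$. The flow $X^t$ of such a field preserves $\mu$, so Oseledets' theorem \cite{O} provides Lyapunov exponents and an invariant splitting along almost every orbit. In general the different growth rates separate only asymptotically. The splitting is \emph{dominated} when they separate within a time that is uniform along the orbit.

Ma\~n\'e \cite{M} announced in 1983 that, for $C^1$-generic area-preserving diffeomorphisms, nonzero exponents force such uniformity. Bochi \cite{Bo} proved this, and Bochi and Viana \cite{BV} treated volume-preserving diffeomorphisms in all dimensions. The symplectic case was completed in \cite{Bo2}. For later developments concerning diffeomorphisms see \cite{ACW,TL} and the announcement \cite{RH}.

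For three-dimensional flows the dichotomy is due to Bessa \cite{Be} and, in the presence of singularities, to Ara\'ujo and Bessa \cite{AB}. The general case is the main theorem of Bessa and Rocha \cite[Theorem 1]{BR}, and it is the result we prove here.

\begin{maintheorem}\label{T1}
There is a residual set $\mathcal E\subset\XX$ such that every $X\in\mathcal E$ has invariant sets $\mathcal Z$ and $\mathcal D$, with $\mu(\mathcal Z\cup\mathcal D)=1$, for which:
\begin{itemize}
\item all Lyapunov exponents vanish at each point of $\mathcal Z$;
\item the linear Poincar\'e flow has a dominated splitting along the orbit of each point of $\mathcal D$.
\end{itemize}
In fact, at a point of $\mathcal D$, every gap between Lyapunov exponents of the linear Poincar\'e flow determines a dominated splitting.
\end{maintheorem}

We keep the strategy of Ma\~n\'e, Bochi and Viana. Without domination, a small perturbation sends a fast direction into the slow space. This lowers an integrated exponent, which cannot happen at a point of continuity of that exponent. In \cite{BV,BR} the strategy is carried out with realizable sequences, nested rotations of thin elliptical cylinders and Kakutani towers. For flows, \cite{BR} also uses a smoothing theorem, a pasting lemma and a conservative flowbox theorem. We need none of these, for three reasons.

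\begin{enumerate}
\item \emph{Shears replace rotations.} Failure of domination always allows us to mix the two spaces with two shears. Apart from the easy case of small angles, this is one application of the Cauchy--Schwarz inequality.
\item \emph{A shear is realized in one step, however long it lasts.} The perturbation oscillates rapidly as a function of a local first integral. Each orbit sees an almost constant phase, so no loss of measure accumulates along the way.
\item \emph{A fixed proportion of the orbits is enough.} We integrate a nonnegative defect of subadditivity. Hence no estimate is needed where the perturbation fails, or outside the flowboxes.
\end{enumerate}

Several ingredients have earlier sources. Lemma~\ref{local} is a form of the estimate behind \cite[Proposition 4.2]{BV}, and Proposition~\ref{exchange} takes the place of \cite[Proposition 3.1]{BV}. The closest earlier simplification that we know is \cite{Bo2}. It shortens the global argument of \cite{BV} and, in one of four cases, replaces nested rotations by a random walk of perturbations at decreasing scales. The fields of Lemma~\ref{wave} are localized plane waves, a standard tool of convex integration; see \cite{MS,DS}. The defect \eqref{defect} is familiar from the avalanche principle \cite{GS}, and the flowboxes are selected by Vitali's greedy argument, applied along orbits. We do not recover the explicit size of the drop of the exponent given in \cite{BV,BR}, which Theorem~\ref{T1} does not require.

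Section~\ref{basic} contains the preliminaries. In Section~\ref{proof} we deduce the theorem from two perturbation statements, and these are proved in Section~\ref{pert}.

\section{Notation and basic facts}\label{basic}

\subsection{The setting and the linear Poincar\'e flow}\label{setting}

We use the norm $\|Z\|_{C^1}=\max\{\sup|Z|,\sup\|\nabla Z\|\}$. Fix $X\in\XX$ and put $C=\|X\|_{C^1}+1$. The letter $Y$ denotes an element of $\XX$ with $\|Y-X\|_{C^1}<1$.

A point is \emph{singular} if $X$ vanishes there, and \emph{regular} otherwise. Near a point where $\nabla X\neq0$ the zeros of $X$ lie in a $C^1$ hypersurface. Hence
\begin{equation}\label{sing}
\nabla X(x)=0\ \text{ and }\ DX^t(x)=\Id\quad\text{at almost every singular point }x.
\end{equation}

Let $\Pi$ be the orthogonal projection of $T_xM$ onto $N_x=X(x)^\perp$; at singular points $N_x=T_xM$. The \emph{linear Poincar\'e flow} is
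\[
P_X^t(x)=\Pi\circ DX^t(x)\colon N_x\to N_{X^t(x)}.
\]
It is a cocycle, because $DX^t$ preserves the field $X$. We define $P_Y^t$ likewise, on the normal spaces of $Y$. Then
\begin{equation}\label{bound}
\|P_Y^t(x)^{\pm1}\|\leq\|DY^t(x)^{\pm1}\|\leq e^{C|t|}.
\end{equation}

Once a regular point $p$ is chosen, we write $|v|_s=|P_X^s(p)v|$ for $v\in N_p$. The corresponding inner product is $\langle\cdot,\cdot\rangle_s$, and $|\xi|_s$ is the dual norm of $\xi\in N_p^*$. By \eqref{bound}, $\log|v|_s$ and $\log|\xi|_s$ are $C$-Lipschitz in $s$ for nonzero $v$ and $\xi$. The linear map $v\mapsto\xi(v)a$ is written $a\otimes\xi$.

\subsection{Flowboxes}\label{boxes}

Let $p$ be regular and non-periodic, and let $t>0$. If $\mathbb B$ is a small open ball about $0\in N_p$, then
\[
\Phi(s,z)=X^s(\exp_pz),\qquad |s|<t+1,\quad z\in\mathbb B,
\]
is a $C^1$ diffeomorphism onto an open set, the \emph{flowbox}. We call $\Sigma=\exp_p\mathbb B$ a \emph{$t$-section} at $p$. On any section, $\nu$ denotes the finite measure given by $i_X\omega$. Write $X^J(K)=\bigcup_{s\in J}X^s(K)$. The invariance of $\omega$ gives
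\begin{equation}\label{flux}
\mu(X^J(K))=|J|\,\nu(K)
\end{equation}
for Borel sets $K\subset\Sigma$ and intervals $J\subset[-t,t]$.

\subsection{Oseledets' theorem}\label{met}

We use the following form of the theorem (see \cite{O} or \cite[Chapters 3 and 4]{A}). Almost every regular point belongs to an invariant set $\mathcal O$ of regular points $p$ for which there are exponents $\lambda_1(p)\geq\dots\geq\lambda_{d-1}(p)$ and a basis of unit vectors $e_1,\dots,e_{d-1}$ of $N_p$ such that, as $t\to\pm\infty$,
\[
|e_i|_t=e^{\lambda_it+o(t)},\qquad
|\det P_X^t(p)|=e^{(\lambda_1+\dots+\lambda_{d-1})t+o(t)}.
\]
If $\lambda_k(p)>\lambda_{k+1}(p)$, the \emph{Oseledets splitting of index $k$} is formed by
\[
U_p=\operatorname{span}(e_1,\dots,e_k),\qquad
S_p=\operatorname{span}(e_{k+1},\dots,e_{d-1}).
\]
The exponents and these splittings are measurable and invariant. The same theorem applies to $DX^t$.

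The unit vectors $P_X^t(p)e_i/|e_i|_t$ form a basis $\mathbf e(t)$ of $N_{X^t(p)}$ which spans a volume $e^{o(t)}$. Thus the matrix that changes $\mathbf e(t)$ to an orthonormal basis, and its inverse, have norm $e^{o(t)}$.

\subsection{Dominated splittings}\label{domin}

Let $\mathfrak m(A)=\min_{|v|=1}|Av|$. A nontrivial invariant splitting $N=U\oplus S$ along a regular orbit is \emph{dominated} if, for some $m\in\mathbb N$,
\begin{equation}\label{ds}
\|P_X^m(x)|_{S_x}\|\leq\tfrac12\,\mathfrak m(P_X^m(x)|_{U_x})
\quad\text{for all $x$ in the orbit.}
\end{equation}

Continuity of the splitting, which \cite{BR} includes in the definition, is automatic. Indeed, let $x_j\to x$ within the orbit. Any limit $(U',S')$ of $(U_{x_j},S_{x_j})$ generates a splitting with the same dimensions that satisfies \eqref{ds}. If $S'\neq S_x$, take $v\in S_x\setminus S'$ and $v'\in S'\setminus S_x$. Each would grow exponentially faster than the other, which is absurd. Reversing time gives $U'=U_x$.

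At a periodic point $p\in\mathcal O$, every Oseledets splitting is dominated. For the ratio $\|P_X^m|_S\|/\mathfrak m(P_X^m|_U)$ at $p$ tends to zero as $m\to\infty$, and by \eqref{bound} it changes by a factor at most $e^{4C|s|}$ from $p$ to $X^s(p)$.

\subsection{The integrated exponent and the defect}\label{integrated}

Fix $k\in\{1,\dots,d-2\}$. For $t\in\mathbb N$ define
\begin{gather*}
\phi_t(Y,x)=\log\|\wedge^kP_Y^t(x)\|,\\
L_t(Y)=\frac1t\int_M\phi_t(Y,x)\,d\mu(x),\qquad
LE_k(Y)=\inf_{t\in\mathbb N}L_t(Y).
\end{gather*}
We have $|\phi_t|\leq kCt$. As $Y\to X$ in $\XX$, $\phi_t(Y,x)$ tends to $\phi_t(X,x)$ at each regular point of $X$. By \eqref{sing} and \eqref{bound} this also holds at almost every singular point, where the limit is $0$. So $L_t$ is continuous at the arbitrary field $X$, and $LE_k$ is upper semicontinuous on $\XX$.

The \emph{defect} of two composable linear isomorphisms is
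\begin{equation}\label{defect}
\Delta(A,B)=\log\frac{\|\wedge^kA\|\,\|\wedge^kB\|}{\|\wedge^k(AB)\|}\geq0.
\end{equation}
Along the orbits of $Y$ we put
\begin{align*}
\Delta_t(Y,x)&=\Delta\bigl(P_Y^t(x),P_Y^t(Y^{-t}(x))\bigr)\\
&=\phi_t(Y,x)+\phi_t(Y,Y^{-t}(x))-\phi_{2t}(Y,Y^{-t}(x)).
\end{align*}
If $\ell$ divides $t$, then $L_t\leq L_\ell$ by subadditivity and the invariance of $\mu$. Since $\int\Delta_t\,d\mu=2t(L_t-L_{2t})$, it follows that
\begin{equation}\label{key}
LE_k(Y)\leq L_\ell(Y)-\frac1{2t}\int_M\Delta_t(Y,x)\,d\mu(x)
\qquad(t\in\ell\,\mathbb N).
\end{equation}
Finally, by \eqref{bound} and the cocycle identity, each of the three terms of $\Delta_t$ is $2kC$-Lipschitz along the flow. Hence
\begin{equation}\label{lip}
\Delta_t(Y,Y^s(x))\geq\Delta_t(Y,x)-6kC|s|.
\end{equation}

\section{Proof of Theorem~\ref{T1}}\label{proof}

We first describe the linear maps that will be inserted in the linear Poincar\'e flow. Throughout, $0<\epsilon<1$.

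\begin{definition}
Let $p$ be a regular point and $J$ an open interval. An \emph{$\epsilon$-shear over $J$} is an automorphism of $N_p$ of the form
\[
\Id+\bar a\otimes\xi,\qquad \bar a=\int_Ja(s)\,ds,
\]
where $\xi\in N_p^*\setminus\{0\}$, the function $a\colon\mathbb R\to\ker\xi$ is continuous with compact support in $J$, and $|a(s)|_s|\xi|_s<\epsilon$ for all $s$.

A map $T$ is \emph{$\epsilon$-admissible of length $m$ at $p$} if $T=T_2T_1$, where $T_1$ and $T_2$ are $\epsilon$-shears over $(0,\tau)$ and $(\tau,m)$, respectively, for some $\tau\in(0,m)$.
\end{definition}

The next two propositions are proved in Section~\ref{pert}. The first is linear algebra.

\begin{proposition}\label{exchange}
Suppose that a nontrivial invariant splitting $U\oplus S$ along a regular orbit is not dominated. Then, for every $\epsilon$, there are a point $p$ of the orbit and an $\epsilon$-admissible map $T$ at $p$ with $T(U_p)\cap S_p\neq\{0\}$.
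\end{proposition}

The second realizes the effect of an admissible map on one ninth of the nearby orbits.

\begin{proposition}\label{realize}
Let $T$ be $\epsilon$-admissible of length $m$ at a regular non-periodic point $p$. Let $t\geq m$ be an integer and suppose that
\[
\Delta\bigl(P_X^t(p)T,\,P_X^t(X^{-t}(p))\bigr)>\rho.
\]
Then some $t$-section $\Sigma$ at $p$ has the following property. Given a compact set $K\subset\Sigma$ and an open set $W\supset X^{[-t,t]}(K)$, there are a divergence-free field $Z$ supported in $W$ and a compact set $G\subset K$ such that, with $Y=X+Z$:
\begin{enumerate}
\item[(a)] $\|Z\|_{C^1}<\epsilon$ and $\nu(G)\geq\nu(K)/9$;
\item[(b)] if $y\in G$, then $Y^s(y)=X^s(y)$ for $s\in[-t,0]$ and $Y^s(y)\in W$ for $s\in[0,t]$;
\item[(c)] if $y\in G$, then $\Delta_t(Y,y)>\rho$.
\end{enumerate}
\end{proposition}

The two statements are linked by the fact that mixing the Oseledets spaces creates a defect of order $t$.

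\begin{lemma}[Local]\label{local}
Let $p\in\mathcal O$ satisfy $\lambda_k(p)-\lambda_{k+1}(p)>\gamma>0$, and let $U_p\oplus S_p$ be its Oseledets splitting of index $k$. If $T\in GL(N_p)$ and $T(U_p)\cap S_p\neq\{0\}$, then
\[
\Delta\bigl(P_X^t(p)T,\,P_X^t(X^{-t}(p))\bigr)>\gamma t
\quad\text{for all large }t.
\]
\end{lemma}

\begin{proof}
Put $A=P_X^t(p)$ and $B=P_X^t(X^{-t}(p))$. In the bases $\mathbf e(-t)$, $\mathbf e(0)$, $\mathbf e(t)$ both maps are diagonal, with entries $e^{\lambda_it+o(t)}$. By Subsection~\ref{met}, the norm of a $k$th exterior power equals the largest absolute value of a $k\times k$ minor in these bases, up to a factor $e^{o(t)}$.

For a set $I$ of $k$ indices let $\lambda_I=\sum_{i\in I}\lambda_i$, and let $I_0=\{1,\dots,k\}$. As $T$ is fixed and invertible, both $\|\wedge^k(AT)\|$ and $\|\wedge^kB\|$ equal $e^{\lambda_{I_0}t+o(t)}$. The $(I,J)$ minor of $ATB$ is
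\[
T_{IJ}\,e^{(\lambda_I+\lambda_J)t+o(t)},
\]
where $T_{IJ}$ is the corresponding minor of $T$. The hypothesis on $T$ says that $T_{I_0I_0}=0$. For every other pair, $\lambda_I+\lambda_J\leq2\lambda_{I_0}-(\lambda_k-\lambda_{k+1})$. Therefore $\Delta(AT,B)\geq(\lambda_k-\lambda_{k+1})t+o(t)$.
\end{proof}

For $\gamma>0$, let $\Gamma_k(\gamma)$ be the set of points of $\mathcal O$ where $\lambda_k-\lambda_{k+1}>\gamma$ and the Oseledets splitting of index $k$ is not dominated along the orbit. This set is invariant, and it is measurable because \eqref{ds} can be tested at rational times. By Subsection~\ref{domin} it contains no periodic point.

\begin{lemma}[Global]\label{global}
If $\mu(\Gamma_k(\gamma))>0$, there is $c>0$ with the following property. For every $\epsilon$ and every sufficiently large integer $t$, some $Y\in\XX$ with $\|Y-X\|_{C^1}<\epsilon$ satisfies
\[
\int_M\Delta_t(Y,x)\,d\mu(x)\geq ct.
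\]
\end{lemma}

\begin{proof}
Fix $0<\beta<\mu(\Gamma_k(\gamma))$ and let $\epsilon$ be given. Call a point $p$ \emph{$t$-good} if it satisfies the hypotheses of Proposition~\ref{realize} for some $T$, with $\rho=\gamma t$. For each such point choose a section $\Sigma$ as in that proposition, and let $O_t$ be the union of the open sets $X^{(-t,t)}(\Sigma)$.

By Proposition~\ref{exchange} and Lemma~\ref{local}, the orbit of any $x\in\Gamma_k(\gamma)$ contains a point that is $t$-good for all large $t$. So $x\in O_t$ for all large $t$. By Fatou's lemma, $\mu(O_t)>\beta$ for all large $t$. Fix such a $t$, and take finitely many of the sections, $\Sigma_1,\dots,\Sigma_q$, with $\mu\bigl(\bigcup_iX^{(-t,t)}(\Sigma_i)\bigr)>\beta$.

Define Borel sets successively by
\[
\Sigma_i'=\Sigma_i\setminus\bigcup_{j<i}X^{[-2t,2t]}(\Sigma_j').
\]
The sets $X^{[-t,t]}(\Sigma_i')$ are pairwise disjoint, while the sets $X^{[-3t,3t]}(\Sigma_i')$ cover $\bigcup_iX^{(-t,t)}(\Sigma_i)$. From \eqref{flux} and the invariance of $\mu$ we get $6t\sum_i\nu(\Sigma_i')>\beta$. Choose compact sets $K_i\subset\Sigma_i'$ with $6t\sum_i\nu(K_i)>\beta$, and pairwise disjoint open neighborhoods $W_i$ of the compact sets $X^{[-t,t]}(K_i)$.

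Proposition~\ref{realize} gives fields $Z_i$ and sets $G_i\subset K_i$. Put $Y=X+\sum_iZ_i$. The supports are disjoint, so $\|Y-X\|_{C^1}<\epsilon$. Since $Y=X+Z_i$ on $W_i$, conclusions (b) and (c) hold for $Y$ at every point of $G_i$.

Let $\sigma=\min\{1,\gamma/(12kC)\}$. By (b), (c) and \eqref{lip}, we have $\Delta_t(Y,\cdot)\geq\gamma t/2$ on the disjoint sets $X^{[-\sigma t,0]}(G_i)$. Their total measure is
\[
\sigma t\sum_i\nu(G_i)\geq\frac{\sigma t}{9}\sum_i\nu(K_i)\geq\frac{\sigma\beta}{54}.
\]
Everywhere else $\Delta_t(Y,\cdot)\geq0$. So we can take $c=\gamma\sigma\beta/108$, which depends on neither $\epsilon$ nor $t$.
\end{proof}

We can now prove Theorem~\ref{T1}. Let $\mathcal E$ be the set of common points of continuity of $LE_1,\dots,LE_{d-2}$. These functions are upper semicontinuous, so $\mathcal E$ is residual. Let $X\in\mathcal E$.

Suppose that $\mu(\Gamma_k(\gamma))>0$ for some $k$ and $\gamma$, and take $c$ from Lemma~\ref{global}. Choose $\ell$ with $L_\ell(X)<LE_k(X)+c/4$. For every small $\epsilon$ we have $L_\ell<LE_k(X)+c/4$ on the whole $\epsilon$-ball about $X$. Apply Lemma~\ref{global} with $t$ a large multiple of $\ell$. By \eqref{key}, it gives a field $Y$ in this ball with
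\[
LE_k(Y)<LE_k(X)-c/4.
\]
This contradicts continuity at $X$. Hence all the sets $\Gamma_k(1/j)$, $j\in\mathbb N$, have measure zero. Define the invariant sets
\begin{align*}
\mathcal Z&=\{p\in M:\ \|DX^t(p)\|=e^{o(t)}\text{ as }t\to\pm\infty\},\\
\mathcal D&=\{p\in\mathcal O:\ \lambda_1(p)>\lambda_{d-1}(p)\}\setminus\bigcup_{k,j}\Gamma_k(1/j).
\end{align*}
A point of $\mathcal D$ has at least one gap, and each of its gaps gives a dominated splitting. Since $|\det DX^t|$ is bounded away from zero, on $\mathcal Z$ we also have $\|(DX^t)^{-1}\|=e^{o(t)}$. So all the exponents of $DX^t$ vanish there and, by \eqref{bound}, so do those of $P_X^t$.

It remains to see that almost every $p\notin\mathcal Z$ lies in $\mathcal D$. By \eqref{sing}, almost every such $p$ is regular. We may thus assume that it lies in $\mathcal O$, is recurrent in both time directions, and satisfies Oseledets' theorem for $DX^t$. The exponents of $DX^t$ at $p$ have sum zero and are not all zero. Hence some nonzero vector is exponentially contracted in the future, and another in the past. By recurrence, neither is parallel to $X(p)$. Their projections to $N_p$ are therefore nonzero, and $P_X^t$ contracts them exponentially in the future and in the past, respectively. This gives $\lambda_{d-1}(p)<0<\lambda_1(p)$, and Theorem~\ref{T1} follows. \qed

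\section{The perturbation lemmas}\label{pert}

\subsection{Oscillating perturbations}

All our perturbations come from the next lemma.

\begin{lemma}\label{wave}
Let $\Omega\subset M$ be open and let $\psi\colon\Omega\to\mathbb R$ be a $C^1$ function without critical points. Let $V$ be a continuous vector field, compactly supported in $\Omega$, with $d\psi(V)=0$. Let $h\colon\mathbb R\to\mathbb R$ be smooth, $1$-periodic and of mean zero. Then for large $n$ there are smooth divergence-free fields $Z_n$, supported in a fixed compact subset of $\Omega$, such that, uniformly as $n\to\infty$,
\[
Z_n=O(1/n),\qquad d\psi(Z_n)=o(1/n),\qquad
\nabla Z_n=h(n\psi)\,V\otimes d\psi+o(1).
\]
\end{lemma}

\begin{proof}
The conclusions are additive in $V$. By a partition of unity we may assume that $\Omega$ lies in a chart in which $\omega=dx_1\wedge\dots\wedge dx_d$. (To get such a chart, replace $x_1$ by a primitive in $x_1$ of the density of $\omega$.) Using Euclidean notation, put
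\[
w=\frac{\grad\psi}{|\grad\psi|^2},\qquad F=Vw^{\top}-wV^{\top}.
\]
The matrix $F$ is antisymmetric, continuous and compactly supported, and $F\grad\psi=V$.

Let $\psi_n$ and $F_n$ be the mollifications of $\psi$ and $F$ at scale $1/n$ by a fixed even, smooth, compactly supported kernel. On a compact neighborhood of $\supp V$, the uniform continuity of $D\psi$ and $F$ gives the usual estimates
\begin{align*}
\psi_n-\psi&=o(1/n),& D\psi_n-D\psi&=o(1),& D^2\psi_n&=o(n),\\
F_n-F&=o(1),& DF_n&=o(n),& D^2F_n&=o(n^2).
\end{align*}
As $h$ has mean zero, there is a periodic function $H$ with $H''=h$. Taking the divergence of a matrix row by row, define
\begin{align*}
Z_n&=n^{-2}\dv\bigl(H(n\psi_n)F_n\bigr)\\
&=n^{-1}H'(n\psi_n)\,F_n\grad\psi_n+n^{-2}H(n\psi_n)\dv F_n.
\end{align*}
Then $\dv Z_n=0$ by antisymmetry. Also $Z_n=n^{-1}H'(n\psi)V+o(1/n)$, which gives the first two estimates.

When we differentiate $Z_n$, every term is $o(1)$ except the one in which the derivative falls on $H'(n\psi_n)$. That term is
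\[
h(n\psi_n)\,(F_n\grad\psi_n)\otimes d\psi_n=h(n\psi)\,V\otimes d\psi+o(1).
\]
Finally, $\nabla Z_n$ differs from the coordinate derivative by $O(|Z_n|)=O(1/n)$.
\end{proof}

\subsection{Proof of Proposition~\ref{realize}}

Let $(a_i,\xi_i)$, $i=1,2$, be the data of the two shears that form $T$, over $J_1=(0,\tau)$ and $J_2=(\tau,m)$.

\medskip
\emph{The section.} Take a flowbox $\Phi$ as in Subsection~\ref{boxes}, and write $y=\exp_pz$. The isomorphisms
\[
E(s,z)=\Pi\circ\partial_z\Phi(s,z)\colon N_p\to N_{\Phi(s,z)}
\]
depend continuously on $(s,z)$, and satisfy $E(s,z)=P_X^s(y)E(0,z)$ and $E(0,0)=\Id$. Put $T_y=E(0,z)\,T\,E(0,z)^{-1}$, and define on the flowbox
\[
\psi_i(\Phi(s,z))=\xi_i(z),\qquad V_i(\Phi(s,z))=E(s,z)a_i(s).
\]
Then $d\psi_i(X)=0$ and $d\psi_i\circ E=\xi_i$. In particular $d\psi_i\neq0$ and $d\psi_i(V_i)=0$. On the central orbit $z=0$ we have $|V_i|\,|d\psi_i|=|a_i(s)|_s|\xi_i|_s<\epsilon$. We shrink $\mathbb B$ so that $|V_i|\,|d\psi_i|<\epsilon$ on the whole flowbox and
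\begin{equation}\label{open}
\Delta\bigl(P_X^t(y)T_y,\,P_X^t(X^{-t}(y))\bigr)>\rho
\quad\text{for all }y\in\Sigma.
\end{equation}
This fixes $\Sigma$.

\medskip
\emph{The perturbation.} Let $K$ and $W$ be given. Multiply $V_1$ and $V_2$ by a continuous cutoff function of $y$, with values in $[0,1]$, equal to $1$ on $K$ and supported close to $K$. Keeping the same names, we obtain fields $V_i$ with compact support in the disjoint open sets $\Omega_i=W\cap\Phi(J_i\times\mathbb B)$.

Fix a smooth $1$-periodic function $h$ of mean zero, with $|h|\leq1$ and $h=1$ on $[0,1/3]$. At every real number one of the three translates $h(\cdot+j/3)$ equals $1$. So, for each $n$, one of the nine pairs $(h_1,h_2)$ of translates makes the compact set
\[
G_n=\{y\in K:\ h_1(n^2\psi_1(y))=h_2(n\psi_2(y))=1\}
\]
satisfy $\nu(G_n)\geq\nu(K)/9$. We restrict $n$ to an infinite set on which the pair is constant.

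Apply Lemma~\ref{wave} to $(\Omega_1,\psi_1,V_1,h_1)$ with frequency $n^2$, and to $(\Omega_2,\psi_2,V_2,h_2)$ with frequency $n$. The first frequency is taken higher so that the first perturbation does not disturb the phase of the second. Call the resulting fields $Z_{1,n}$ and $Z_{2,n}$, and put
\[
Y_n=X+Z_{1,n}+Z_{2,n}.
\]
We show that $Y=Y_n$ and $G=G_n$ work for large $n$.

Conclusion (a) holds because the two supports are disjoint and $\max|V_i|\,|d\psi_i|<\epsilon$. Both supports miss $X^{[-t,0]}(K)$, so $Y_n=X$ near this set. Moreover $Y_n\to X$ uniformly and $X$ is Lipschitz, so Gronwall's inequality gives
\begin{equation}\label{close}
Y_n^s(y)\to X^s(y)\quad\text{uniformly for }y\in K,\ s\in[0,t].
\end{equation}
This proves (b). For (c), by \eqref{open} and the compactness of $K$, it is enough to show that, along any subsequence,
\begin{equation}\label{claim}
y_n\in G_n,\quad y_n\to y\quad\Longrightarrow\quad
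P_{Y_n}^t(y_n)\to P_X^t(y)T_y.
\end{equation}

\medskip
\emph{The phases stay almost constant.} Put $x_n(s)=Y_n^s(y_n)$ for $s\in[0,t]$. By \eqref{close}, for large $n$ this curve stays in the flowbox, misses $\supp Z_{2,n}$ for $s\leq\tau$, and misses $\supp Z_{1,n}$ for $s\geq\tau$. Since $d\psi_i(X)=0$, Lemma~\ref{wave} gives
\begin{align*}
\tfrac{d}{ds}\,n^2\psi_1(x_n(s))&=n^2d\psi_1(Z_{1,n})=o(1)&&\text{on }[0,\tau],\\
\tfrac{d}{ds}\,n\psi_2(x_n(s))&=n\,O(n^{-2})+n\,d\psi_2(Z_{2,n})=o(1)&&\text{on }[0,t].
\end{align*}
As $y_n\in G_n$, the factors $h_1(n^2\psi_1(x_n(s)))$ and $h_2(n\psi_2(x_n(s)))$ tend uniformly to $1$ on these respective intervals. Consequently, uniformly on $[0,t]$,
\[
\nabla Y_n(x_n(s))\to(\nabla X+V_1\otimes d\psi_1+V_2\otimes d\psi_2)(X^s(y)).
\]

\medskip
\emph{The limit equation.} The curves $x_n$ converge in $C^1$ to $s\mapsto X^s(y)$, and solutions of linear differential equations depend continuously on the coefficients. So $DY_n^t(y_n)$ converges to the map $w(0)\mapsto w(t)$ defined by the equation
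\[
\frac{Dw}{ds}=\nabla_wX+d\psi_1(w)V_1+d\psi_2(w)V_2
\]
along $X^s(y)$. Write $w(s)=DX^s(y)v(s)$. Variation of constants gives
\[
\dot v=\sum_id\psi_i(w)\,DX^s(y)^{-1}V_i.
\]
Now let $u(s)=E(s,z)^{-1}\Pi w(s)=E(0,z)^{-1}\Pi v(s)\in N_p$. We have $d\psi_i(w)=\xi_i(u)$, and the cutoff equals $1$ at $y\in K$. Hence
\[
\dot u=\xi_1(u)\,a_1(s)+\xi_2(u)\,a_2(s).
\]
On $J_i$ only the $i$th term is present, and $\xi_i(u)$ is constant there because $\xi_i(a_i)=0$. Thus $u(\tau)=T_1u(0)$ and $u(t)=u(m)=T_2T_1u(0)$. For $w(0)\in N_y$ this reads $\Pi w(t)=P_X^t(y)T_y\,w(0)$. The normal spaces of $Y_n$ at the two endpoints converge to those of $X$, so \eqref{claim} follows. \qed

\subsection{Proof of Proposition~\ref{exchange}}

Suppose first that the angle between $U$ and $S$ is not bounded away from zero along the orbit. Fix a continuous function $\theta\geq0$ of integral $1$ with compact support in $(0,1)$. At a suitable point $p$ of the orbit there are a unit vector $u\in U_p$ and a vector $\bar a\in N_p$ orthogonal to $u$ such that $u+\bar a\in S_p$ and $e^{2C}|\bar a|\max\theta<\epsilon$. Then $\xi=\langle u,\cdot\rangle_0$ and $a(s)=\theta(s)\bar a$ define an $\epsilon$-shear $T_1$ over $(0,1)$ with $T_1u=u+\bar a\in S_p$. We take $T_2=\Id$, which is an $\epsilon$-shear over $(1,2)$.

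\medskip
Suppose now that the angle is bounded below. Then the projections $\pi_U$ and $\pi_S$ of the splitting have norm at most some $\kappa$ along the orbit. Choose an integer $m\geq3$ with
\begin{equation}\label{choice}
\frac{(m-2)^2}{2\kappa^2e^{4C}}>\Bigl(\frac\kappa\epsilon\Bigr)^4.
\end{equation}
Since \eqref{ds} fails, there are a point $p$ of the orbit and unit vectors $u\in U_p$, $v\in S_p$ with $|u|_m<2|v|_m$. On $N_p$, both projections have norm at most $\kappa$ for each of the norms $|\cdot|_s$. Put
\[
\xi_1=\langle u,\pi_U\,\cdot\,\rangle_0,\qquad
\xi_2=\frac{\langle v,\pi_S\,\cdot\,\rangle_m}{|v|_m},\qquad
r(s)=\frac{|\xi_2|_s}{|\xi_1|_s}.
\]
The covector $\xi_1$ vanishes on $S_p$, and $\xi_2$ vanishes on $U_p$. We have $|\xi_1|_0\leq\kappa$ and $|\xi_2|_m\leq\kappa$. Evaluating at $u$ and $v$ gives $|\xi_1|_m\geq1/|u|_m$ and $|\xi_2|_0\geq|v|_m$. Therefore $r(0)/r(m)\geq1/(2\kappa^2)$.

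Consider
\[
Q(\tau)=\Bigl(\int_0^\tau r\Bigr)\Bigl(\int_\tau^m\frac1r\Bigr).
\]
By the Cauchy--Schwarz inequality, and because $\log r$ is $2C$-Lipschitz,
\begin{align*}
Q(1)\,Q(m-1)&\geq
\Bigl(\int_1^{m-1}r\Bigr)\Bigl(\int_1^{m-1}\frac1r\Bigr)
\Bigl(\int_0^1r\Bigr)\Bigl(\int_{m-1}^m\frac1r\Bigr)\\
&\geq(m-2)^2e^{-4C}\,\frac{r(0)}{r(m)}.
\end{align*}
By \eqref{choice}, $Q(\tau)>(\kappa/\epsilon)^2$ for $\tau=1$ or for $\tau=m-1$. For this $\tau$ we can therefore find continuous functions $\theta_1$ and $\theta_2$, compactly supported in $(0,\tau)$ and $(\tau,m)$ respectively, with
\[
|\theta_i|<\frac\epsilon\kappa,\qquad
\Bigl(\int\theta_1r\Bigr)\Bigl(\int\frac{\theta_2}r\Bigr)=-1.
\]

Let $g_i(s)\in N_p$ be the vector that represents $\xi_i$ in the inner product $\langle\cdot,\cdot\rangle_s$, and put
\[
a_1(s)=\theta_1(s)\frac{\pi_S\,g_2(s)}{|\xi_1|_s|\xi_2|_s}\in S_p,\qquad
a_2(s)=\theta_2(s)\frac{\pi_U\,g_1(s)}{|\xi_1|_s|\xi_2|_s}\in U_p.
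\]
Then $\xi_i(a_i)=0$ and $|a_i(s)|_s|\xi_i|_s\leq\kappa|\theta_i(s)|<\epsilon$. So the maps $T_i=\Id+\bar a_i\otimes\xi_i$, with $\bar a_i=\int a_i$, are $\epsilon$-shears over the two intervals.

Since $\xi_2\circ\pi_S=\xi_2$ and $\xi_1\circ\pi_U=\xi_1$, we have $\xi_2(a_1)=\theta_1r$ and $\xi_1(a_2)=\theta_2/r$. Hence $\xi_2(\bar a_1)\,\xi_1(\bar a_2)=-1$. In particular $\bar a_2$ is a nonzero vector of $U_p$, and
\[
T_2T_1\bar a_2=\bar a_2+\xi_1(\bar a_2)\,\bar a_1+\xi_1(\bar a_2)\,\xi_2(\bar a_1)\,\bar a_2
=\xi_1(\bar a_2)\,\bar a_1\in S_p.
\]
The map $T=T_2T_1$ has the required property. \qed

\end{document}
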